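\documentclass[aps,pre,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Stability and dynamics of massive vortices with deformable cores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A vortex whose core is filled by a second, immiscible condensate spirals out of a harmonic trap once the core is heavy enough. Existing particle models treat the core as rigid. We show that this assumption fails at leading order during the spiral-out, however small the core is relative to the cloud. By an asymptotic reduction of the Gross-Pitaevskii equations we obtain a particle model with a deformable core and no fitted coefficient. Its Hamiltonian contains one universal function, which we determine in closed form with a proved error below $0.4\%$. In this model the Hamiltonian Hopf bifurcation is subcritical, and deformation increases its nonlinear coefficient by one third. We give the stability criterion for off-center circular orbits and the escape threshold for a displaced vortex. Finally, we find that the elongation of the escaping core depends only on its relative distance from the center. It reaches $5:1$ at $0.74$ Thomas-Fermi radii, independently of the core mass and the inter-component coupling.
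\end{abstract}

\maketitle

\section{Introduction}

The first vortices made in an atomic Bose-Einstein condensate had cores filled by a second component~\cite{matthews}. Such states are now called vortex-bright (VB) solitons or massive vortices. Their stability was first studied for nearly equal scattering lengths~\cite{garcia,skryabin,law}, where Skryabin traced their outward spiraling to a collision of modes with opposite energies~\cite{skryabin}.

In the immiscible regime the usual tool is a particle model. Richaud, Penna and Fetter derived one variationally and found that a heavy core destabilizes the precession~\cite{rpf}. Their approach was extended to power-law traps~\cite{rk} and to relative motion of the vortex and its core~\cite{bellettini}, and massive point vortices remain the basis of recent work~\cite{doran,sorba}. Ruban described the core as a drop bounded by a domain wall. He obtained an equation whose inertia is twice the core mass and whose potential is proportional to the local density~\cite{ruban21,ruban22}. In none of these particle models does the shape of the core respond to its motion.

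The work closest to ours is that of D'Ambroise \emph{et al.}~\cite{dambroise}. They located a Hamiltonian Hopf bifurcation of the centered VB numerically, and matched the frequencies and small orbits by fitting two coefficients of Ruban's equation at each mass. They also saw that a displaced VB can escape while the centered one is stable, and they left the stability of off-center orbits open. Beyond the bifurcation they observed the core stretch into a long patch and break up.

Here we derive a particle model that has no fitted coefficient and includes the stretching. A rigid core cannot suffice, for the following reason. The instability is driven by the energy of the domain wall, which decreases toward the edge of the cloud. A core that travels a finite fraction of the cloud radius converts a finite fraction of this energy into kinetic energy. The flow pressure then becomes comparable to the capillary pressure that keeps the core round.

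The deformation of a moving bubble is a classical subject~\cite{mcleod,vbk,benjamin} and has also been studied in condensates~\cite{sasaki}. We take from that literature the principle of stationary energy at fixed impulse~\cite{benjamin}, and we will recover McLeod's exact shape~\cite{mcleod}. Our contribution is to couple the shape to the Magnus force and the trap, and to work out the consequences for the VB instability.

Section~\ref{sec:thy} derives the model, Sec.~\ref{sec:res} analyzes it, and Sec.~\ref{sec:sum} concludes. The reduction of the PDE is a formal asymptotic expansion with estimates of the neglected terms. It is not a convergence proof. The bounds on the shape energy are rigorous, and the dynamical results are deduced from the reduced equations. No simulations were performed.

\section{Model and Theoretical Setup}
\label{sec:thy}

\subsection{Full PDE model and its sharp-interface limit}

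As in Ref.~\cite{dambroise}, we use the two-dimensional equations
\begin{equation}
i\dot\Psi_j=-\tfrac12\Delta\Psi_j+\left[V+|\Psi_j|^2+g_{12}|\Psi_{3-j}|^2\right]\Psi_j ,
\label{eq:GP}
\end{equation}
for $j=1,2$, with $V=\frac12\Omega^2|\mathbf x|^2$ and a fixed $g_{12}>1$. Component 1 has chemical potential $\mu_d$ and carries a vortex of charge $+1$. Component 2 fills the core. The atom numbers are $P_1$ and $P_2$, and $M=P_2/P_1$.

The Thomas-Fermi density and radius are $\rho=\mu_d-V$ and $R=\sqrt{2\mu_d}/\Omega$, so that $P_1\simeq\pi\mu_dR^2/2$ for small $M$. We call the center of the core $\mathbf X$ and define its mean radius $a$ by $P_2=\pi\rho(\mathbf X)a^2$.

By scaling, a wall between the components has the tension $\sigma=s\rho^{3/2}$~\cite{ao,vans}, where
\begin{align}
s(g_{12})=\min\int\Big[&\tfrac12(u'^2+v'^2)+\tfrac12(u^2+v^2-1)^2\notag\\
&+(g_{12}-1)u^2v^2\Big]dx
\label{eq:s}
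\end{align}
and $(u,v)$ runs from $(0,1)$ to $(1,0)$.

We consider the limit
\begin{equation}
\epsilon=(\Omega/\mu_d)^{1/3}\to0,\qquad M/\epsilon^2\ \text{fixed},
\label{eq:limit}
\end{equation}
which will turn out to contain the bifurcation. The core may move over distances of order $R$, but stays away from the edge.

For the estimates we rescale to $\mu_d=1$. The wall thickness and the speed of sound are then of order one, and
\begin{equation}
R\sim\epsilon^{-3},\qquad a\sim\epsilon^{-2},\qquad U=|\dot{\mathbf X}|\sim\epsilon .
\end{equation}
The last relation balances the inertial force $P_2U^2/R$ against the Magnus force $2\pi\rho U$. The three energies $P_2U^2$, $\sigma a$ and $\rho RU$ are all of order $\epsilon^{-2}$, and we keep every term of this order.

With $\Psi_j=\sqrt{n_j}\,e^{i\phi_j}$, the Lagrangian of Eq.~(\ref{eq:GP}) is
\begin{equation}
L=-\sum_j\int n_j\left(\partial_t\phi_j+\tfrac12|\nabla\phi_j|^2\right)d^2x-E[n_1,n_2],
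\end{equation}
where $E$ collects the trap, interaction and density-gradient energies. We reduce it in three steps.

\emph{(i) Densities.} The two components have the same trap and self-interaction, so the bulk density is $\rho$ on both sides of the wall. Flow and capillary pressure change it by $O(U^2+\sigma/a)=O(\epsilon^2)$ over an area $O(a^2)$. The cost is quadratic in this change and hence $O(1)$. The finite thickness of the wall contributes at the same order. Up to a constant, therefore, $E=\oint\sigma\,dl$.

\emph{(ii) Vortex phase.} Write $\phi_1=\vartheta+\chi$, where $\vartheta$ is the polar angle of $\mathbf x-\mathbf X$ and $\chi$ is single valued. Outside the core, $\int\rho|\nabla\vartheta|^2=O(\ln\epsilon^{-1})$. The backflow $\nabla\chi$ is of size $Ua^2/|\mathbf x-\mathbf X|^2$, so the cross term $\int\rho\nabla\vartheta\cdot\nabla\chi$ is $O(Ua)=O(\epsilon^{-1})$. Both terms are negligible.

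Extending the integral of $\rho\,\partial_t\vartheta$ over the core also changes it by only $O(Ua)$. Gauss's law in two dimensions then gives
\begin{equation}
-\int\rho\,\partial_t\vartheta\,d^2x
=\dot{\mathbf X}\cdot\hat{\mathbf z}\times\!\int\rho\,\frac{\mathbf x-\mathbf X}{|\mathbf x-\mathbf X|^2}\,d^2x
=-N\dot\theta .
\end{equation}
Here $\theta$ is the polar angle of $\mathbf X$ and $N=\int_{|\mathbf x|<|\mathbf X|}\rho\,d^2x$. This term produces the Magnus force $2\pi\rho\,\hat{\mathbf z}\times\dot{\mathbf X}$.

\emph{(iii) Single-valued phases.} Let $v_n$ be the outward normal velocity of the wall. Up to a total time derivative, the terms containing $\partial_t\chi$ and $\partial_t\phi_2$ equal $\oint\rho v_n(\phi_2-\chi)\,dl$. Varying $\phi=\chi,\phi_2$ gives $\nabla\cdot(\rho\nabla\phi)=0$, with $\partial_n\phi=v_n$ on the wall. Substituting back, we find
\begin{equation}
L=T-\oint\sigma\,dl-N\dot\theta,\quad
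T=\frac12\oint\rho v_n(\phi_2-\chi)\,dl .
\label{eq:Lsharp}
\end{equation}

\subsection{Reduced ODE model for the VB complex}

The density varies across the core by a relative amount $O(a/R)=O(\epsilon)$. A shape that changes on the orbital time $R/U$ contributes $O(\epsilon U)$ to $v_n$. With relative error $O(\epsilon)$, we may therefore evaluate the first two terms of Eq.~(\ref{eq:Lsharp}) for a curve translating through the uniform density $\rho(\mathbf X)$. The shape of this curve is still arbitrary.

We describe it by the conformal map from $|\zeta|>1$ to its exterior,
\begin{equation}
z=ac\,(\zeta+c_0+c_1\zeta^{-1}+c_2\zeta^{-2}+\dots),\qquad c>0 .
\label{eq:map}
\end{equation}
For motion along $x$, the phases are $\phi_2=Ux$ and $\chi=U\,{\rm Re}[z-ac(\zeta+\zeta^{-1})]$. On the wall $\zeta=e^{i\alpha}$, we have $\phi_2-\chi=2Uac\cos\alpha$ and $v_n\,dl=U\,dy$. Hence
\begin{equation}
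T=P_2\,c^2(1-{\rm Re}\,c_1)\,U^2 .
\end{equation}
The principal inertial masses are thus $2P_2c^2(1\pm2k)$, with $k=|c_1|/2$. We measure the elongation of the core by their ratio,
\begin{equation}
\mathcal A=\frac{1+2k}{1-2k},
\end{equation}
which for an ellipse is the ratio of the axes.

Let $\mathbf\Pi=\partial T/\partial\dot{\mathbf X}$ be the impulse. The shape now enters $L$ without time derivatives, so it makes the energy stationary at fixed $\mathbf X$ and $\mathbf\Pi$. A core at rest is a circle, which minimizes the energy. Its shape oscillations have frequencies of order $(\sigma/\rho a^3)^{1/2}\sim\epsilon^3$, much higher than the orbital frequency $U/R\sim\epsilon^4$. We therefore make the usual adiabatic assumption that the core follows the energy minimum smoothly.

The best orientation puts the larger mass along $\mathbf\Pi$, which means that the long axis is transverse to the motion. Writing the perimeter as $2\pi a\mathcal P$, the energy is
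\begin{equation}
2\pi\sigma a\,\mathcal P+\frac{m\,\Pi^2}{4P_2},\qquad m=\frac{1}{c^2(1+2k)} .
\label{eq:Eshape}
\end{equation}
Since $\sigma\propto\rho^{3/2}$ and $a\propto\rho^{-1/2}$, we have $2\pi\sigma a=E_0\,\rho/\mu_d$ with $E_0=2s\mu_d\sqrt{\pi P_2}$.

We now set $\mathbf r=\mathbf X/R$ and $\mathbf p=\mathbf\Pi/\Pi_0$, where $\Pi_0=\sqrt{4P_2E_0}$. Energy is measured in units of $E_0$ and time in units of $R\Pi_0/E_0$. Minimizing Eq.~(\ref{eq:Eshape}) gives the Hamiltonian
\begin{equation}
H=n\,\mathcal E(w),\qquad n=1-r^2,\qquad w=p^2/n ,
\label{eq:H}
\end{equation}
where
\begin{equation}
\mathcal E(w)=\inf_{\rm shapes}\,(\mathcal P+wm)
\label{eq:E}
\end{equation}
and the area is held at $\pi a^2$. The function $\mathcal E$ contains no parameter. It is concave, being an infimum of linear functions. At the minimizing shape, $\mathcal E'=m$ and $\mathcal E-w\mathcal E'=\mathcal P$.

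The equations of motion are
\begin{equation}
\dot{\mathbf r}=2m\,\mathbf p,\qquad
\dot{\mathbf p}=2\mathcal P\,\mathbf r+2bn\,\hat{\mathbf z}\times\dot{\mathbf r}.
\label{eq:ode}
\end{equation}
All physical parameters enter through the single number $b=\pi\mu_dR/\Pi_0$, or equivalently
\begin{equation}
b^2=\left(\frac{M^*}{M}\right)^{3/2},\qquad
M^*=\left(\frac{\Omega}{4s\mu_d}\right)^{2/3}.
\label{eq:b}
\end{equation}
Equations~(\ref{eq:ode}) conserve $H$ and the angular momentum
\begin{equation}
\ell=rp_\theta-\tfrac12b\,(1-n^2),
\label{eq:ell}
\end{equation}
where $p_\theta$ is the azimuthal component of $\mathbf p$.

Forcing the core to stay circular gives $\mathcal P=m=1$ and $\mathcal E=1+w$. Equations~(\ref{eq:ode}) then become the rigid model of Refs.~\cite{ruban22,dambroise},
\begin{equation}
M_0\ddot{\mathbf X}=\tfrac12\Lambda\mathbf X+\rho\,\hat{\mathbf z}\times\dot{\mathbf X},
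\label{eq:rigid}
\end{equation}
with $M_0=P_2/\pi$ and $\Lambda=2s\Omega^2\sqrt{P_2/\pi}$.

\subsection{Energy of the moving core}

We now bound $\mathcal E$ from both sides. The area theorem~\cite{duren}, applied to Eq.~(\ref{eq:map}), gives
\begin{equation}
1=c^2\Big(1-\sum_{j\ge1}j|c_j|^2\Big)\le c^2(1-4k^2).
\label{eq:area}
\end{equation}
For the perimeter we use the square root of $dz/d\zeta$, as in Carleman's proof of the isoperimetric inequality~\cite{carleman}. The derivative has no zeros, so $dz/d\zeta=acF^2$ with an analytic function $F=1-\frac12c_1\zeta^{-2}+\dots$. Parseval's identity gives
\begin{equation}
\mathcal P=\frac{c}{2\pi}\int_0^{2\pi}|F|^2d\alpha\ \ge\ c\,(1+k^2).
\label{eq:per}
\end{equation}
In particular, every shape satisfies
\begin{equation}
m\le1\le\mathcal P .
\label{eq:mP}
\end{equation}

\emph{Lower bound.} By Eqs.~(\ref{eq:area}) and (\ref{eq:per}), $\mathcal E(w)$ is at least the minimum of
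\begin{equation}
J(c,k)=c\,(1+k^2)+\frac{w}{c^2(1+2k)}
\end{equation}
over the region $k\ge0$, $c^2(1-4k^2)\ge1$. This minimum exists because $J\to\infty$ as $c\to\infty$.

Let $w>0$. The equations $\partial_cJ=\partial_kJ=0$ imply $2k(1+2k)=1+k^2$, so the only critical point is
\begin{equation}
k=\tfrac13,\qquad c^3=\tfrac{27}{25}\,w .
\label{eq:crit}
\end{equation}
It lies in the interior of the region only if $w>\sqrt5$. Moreover, $\partial_kJ<0$ at $k=0$. For $w\le\sqrt5$ the minimum is therefore on the curve $c^2(1-4k^2)=1$, where
\begin{equation}
J=\frac{1+k^2}{\sqrt{1-4k^2}}+w\,(1-2k).
\label{eq:J}
\end{equation}
This function is strictly convex in $k$, because the Taylor series of its first term has nonnegative coefficients. Its minimum $e(w)$ is given parametrically by
\begin{equation}
w=\frac{k(3-2k^2)}{(1-4k^2)^{3/2}},\qquad
e=\frac{1+5k+k^2}{(1+2k)\sqrt{1-4k^2}},
\label{eq:param}
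\end{equation}
with $0\le k\le\frac13$.

\emph{Upper bound.} For the same $k$, take $F=1+k\zeta^{-2}$, that is,
\begin{equation}
z=ac\left(\zeta-2k\zeta^{-1}-\tfrac13k^2\zeta^{-3}\right).
\label{eq:trial}
\end{equation}
This map is one-to-one because $\sum j|c_j|=2k+k^2<1$, and it gives equality in Eq.~(\ref{eq:per}). Its area fixes $c^{-2}=1-4k^2-k^4/3$. Compared with Eq.~(\ref{eq:J}), $c$ is slightly larger, which increases the first term in proportion and decreases the second. Hence, for $0\le w\le\sqrt5$,
\begin{equation}
1\le\frac{\mathcal E(w)}{e(w)}\le\left[1-\frac{k^4}{3(1-4k^2)}\right]^{-1/2}\le\sqrt{\frac{135}{134}} .
\label{eq:bounds}
\end{equation}

Thus Eq.~(\ref{eq:param}) gives $\mathcal E$ to better than $0.4\%$. For small $w$ we have $k=w/3+O(w^3)$, and the two bounds differ by $O(w^4)$. It follows that
\begin{equation}
\mathcal E(w)=1+w-\tfrac13w^2+O(w^4).
\label{eq:series}
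\end{equation}

Replacing $\mathcal E$ by $e$ makes Eqs.~(\ref{eq:ode}) explicit, with
\begin{gather}
m=1-2k,\qquad \mathcal P=\frac{1+k^2}{\sqrt{1-4k^2}},\notag\\
e''=-\frac{2(1-4k^2)^{5/2}}{3(1+6k^2)} .
\label{eq:closed}
\end{gather}
The inertial mass $2P_2/m$ is then $P_2(1+\mathcal A)$. It triples over the range of Eq.~(\ref{eq:param}).

\emph{An exact value.} Minimizing $J$ over all $c>0$ gives a multiple of $[(1+k^2)^2/(1+2k)]^{1/3}$, which is smallest at $k=\frac13$. So Eq.~(\ref{eq:crit}) is the global minimum of $J$ without any constraint. The curve~(\ref{eq:trial}) with $k=\frac13$ attains this minimum, and has the required area, when $c^2=243/134$. Therefore
\begin{equation}
w_1=\tfrac{25}{27}\left(\tfrac{243}{134}\right)^{3/2},\qquad
\mathcal E(w_1)=\tfrac53\left(\tfrac{243}{134}\right)^{1/2}
\label{eq:mcleod}
\end{equation}
holds exactly, with $w_1\approx2.261$ and $\mathcal E(w_1)\approx2.244$. The minimizer is McLeod's bubble~\cite{mcleod}, and it has $\mathcal A=5$.

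Vanden-Broeck and Keller found numerically that, further along this family of shapes, opposite sides of the bubble touch~\cite{vbk}. We use the model only for $w\le w_1$.

\section{Results}
\label{sec:res}

\subsection{Steady states and stability}

\emph{The centered state.} Linearizing Eqs.~(\ref{eq:ode}) at $\mathbf r=\mathbf p=0$ gives $\omega^2-4b\omega+4=0$. In the original units,
\begin{equation}
\omega_\pm=\frac{\pi\mu_d}{2P_2}\left[1\pm\sqrt{1-(M/M^*)^{3/2}}\right].
\end{equation}
The Hamiltonian Hopf bifurcation occurs at $M=M^*$, which justifies the scaling~(\ref{eq:limit}). Deformation plays no role at this linear level, and the rigid model~(\ref{eq:rigid}) gives the same threshold.

\emph{Type of the bifurcation.} Let $\delta=b^2-1$, so that $\delta>0$ on the stable side. Near the bifurcation we scale $r\sim|\delta|^{1/2}$, $p_r\sim|\delta|$ and $\ell\sim|\delta|^{3/2}$. Equation~(\ref{eq:ell}) gives $p_\theta=\ell/r+br(1-r^2/2)$. Inserting this into Eqs.~(\ref{eq:H}) and (\ref{eq:series}), we find
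\begin{equation}
H=1+2b\ell+p_r^2+\frac{\ell^2}{r^2}+\delta r^2-\frac43r^4+O(|\delta|^{5/2}).
\label{eq:nf}
\end{equation}
This is the normal form of the Hamiltonian Hopf bifurcation~\cite{vdmeer}.

Of the quartic coefficient, $-1$ comes from the weakening of the Magnus force away from the center and is present in the rigid model. The remaining $-\frac13$ comes from deformation and does not vanish as $\epsilon\to0$.

The negative sign makes the bifurcation \emph{subcritical}: small periodic orbits exist only on the stable side, and the nonlinearity does not saturate the growth. Reference~\cite{dambroise} calls the bifurcation supercritical, but the linear spectrum computed there cannot distinguish the two types.

\emph{Circular orbits.} At fixed $\ell$, the motion is confined to $V_{\rm eff}(r)\le H$, where $V_{\rm eff}=n\,\mathcal E(p_\theta^2/n)$. Circular orbits are the critical points of $V_{\rm eff}$. Set
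\begin{equation}
q=p_\theta/r,\qquad \gamma=\mathcal P/m\ge1 .
\end{equation}
Equation~(\ref{eq:ell}) gives $p_\theta'=2bn-q$, and we have $V_{\rm eff}'=-2r\mathcal P+2mp_\theta p_\theta'$. A circular orbit therefore has $p_\theta'=\gamma/q$, that is,
\begin{equation}
2bn=q+\gamma/q .
\label{eq:circ}
\end{equation}
Its angular frequency is $2mq$, and it can exist only if $b^2n^2\ge\gamma$.

Differentiating once more gives
\begin{equation}
V_{\rm eff}''=-2\mathcal P+2m\,(p_\theta'^2+p_\theta p_\theta'')+n\,\mathcal E''(w)\,w'^2 .
\end{equation}
On the orbit, $p_\theta''=-4br-(\gamma/q-q)/r$ and $w'=2r\mathcal E/(mn)$. Equation~(\ref{eq:circ}) also implies $(q-\gamma/q)^2=4(b^2n^2-\gamma)$. Combining these relations, we obtain
\begin{equation}
\frac{V_{\rm eff}''}{8m}=b^2n^2-\gamma-r^2\left[bq+\frac{\mathcal E^2\,|\mathcal E''|}{2m^3n}\right].
\label{eq:stab}
\end{equation}
The orbit is orbitally stable when this expression is positive and unstable when it is negative.

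With Eqs.~(\ref{eq:param}) and (\ref{eq:closed}), the criterion is explicit. A pair $(r,k)$ fixes $q=\sqrt{nw}/r$, Eq.~(\ref{eq:circ}) gives the corresponding $b$, and Eq.~(\ref{eq:stab}) decides stability.

Near the bifurcation, $q\simeq1$, $w\simeq r^2$, $\gamma\simeq1+\frac23r^2$ and $|\mathcal E''|\simeq\frac23$. To leading order, circular orbits then
\begin{equation}
\text{exist for } r^2\le\tfrac38\delta,\qquad
\text{are stable for } r^2<\tfrac14\delta .
\end{equation}
Off-center precession can thus be unstable while the centered state is stable, as suspected in Ref.~\cite{dambroise}. The rigid model gives $\delta/2$ and $\delta/3$, and so overestimates both limits by a third.

\subsection{Vortex-bright dynamics}

\emph{No trapped motion above threshold.} Equations~(\ref{eq:ode}) give
\begin{align}
\frac{d}{dt}(\mathbf r\cdot\mathbf p)&=2mp^2+2\mathcal Pr^2-4bnm\,rp_\theta\notag\\
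&\ge2(1-b)\,(mp^2+\mathcal Pr^2).
\label{eq:virial}
\end{align}
Here we used $n\le1$ and $2mrp\le mp^2+\mathcal Pr^2$, which follows from Eq.~(\ref{eq:mP}).

Let $M>M^*$, so that $b<1$. Suppose that a trajectory stays in the range $w\le w_1$ for all later times. Then $\mathbf r\cdot\mathbf p$ is bounded, so $mp^2+\mathcal Pr^2$ is integrable in time. Since $\dot{\mathbf r}$ and $\dot{\mathbf p}$ are bounded and $m$ is bounded below, $\mathbf r$ and $\mathbf p$ tend to zero.

Hence every trajectory off the stable manifold of the center reaches $w=w_1$, where $\mathcal A=5$. Above threshold the model has no circular or flower-shaped orbits of any size.

\emph{Escape below threshold.} Release the core from rest at the radius $r_0$, and let $n_0=1-r_0^2$. Conservation of $H$ and $\ell$ gives
\begin{equation}
\mathcal E(w)=\frac{n_0}{n},\qquad
p_r^2=nw-\frac{b^2(n_0^2-n^2)^2}{4r^2}.
\label{eq:release}
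\end{equation}
The first relation determines $w(r)$. The core moves outward until $p_r$ vanishes, so it escapes if and only if
\begin{equation}
b<b_{\rm esc}(r_0)=\min_{r>r_0}\frac{2r\sqrt{n\,w(r)}}{n_0^2-n^2},
\label{eq:besc}
\end{equation}
where the minimum is taken over $w\le w_1$.

For small $r_0$ we can use Eq.~(\ref{eq:nf}). Here $\ell\simeq-r_0^2$, and the radial energy $H-1-2b\ell\simeq r_0^2$ must exceed the barrier $3\delta^2/16$. Escape therefore occurs for $\delta<4r_0/\sqrt3$, or
\begin{equation}
\frac{M}{M^*}>1-\frac{8}{3\sqrt3}\,r_0+O(r_0^2).
\end{equation}
The rigid model has $4/3$ in place of $8/(3\sqrt3)$. In both cases the shift is linear in $r_0$, so even a small displacement lowers the apparent threshold noticeably.

\emph{Elongation during the spiral-out.} The instability of the centered state corresponds to $r_0\to0$ with $b<1$. Since $\mathcal E\le1+w$, Eq.~(\ref{eq:release}) gives $nw\ge r^2$. Then $p_r^2\ge r^2[1-b^2(1-r^2/2)^2]>0$, and the radius grows monotonically. Along the way,
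\begin{equation}
\mathcal E(w)=\frac1{1-r^2}.
\label{eq:univ}
\end{equation}

The parameter $b$ has dropped out. \emph{The shape of the escaping core depends only on $|\mathbf X|/R$}, and not on $M$, $g_{12}$, $\Omega$ or $\mu_d$. Inserting Eq.~(\ref{eq:param}) with $2k=(\mathcal A-1)/(\mathcal A+1)$ gives the closed form
\begin{equation}
1-\frac{|\mathbf X|^2}{R^2}=\frac{16\,\mathcal A^{3/2}}{15\mathcal A^2+6\mathcal A-5}.
\label{eq:law}
\end{equation}
Near the center, $\mathcal A\simeq1+\frac43r^2$. At $\mathcal A=5$, Eq.~(\ref{eq:law}) gives $r=0.7435$, while the exact value~(\ref{eq:mcleod}) gives $r=0.7446$. The core thus becomes a long patch well before it reaches the edge of the cloud.

The transfer of angular momentum is universal as well. The total is $L_z=P_1$, and the bright component carries $L_b=P_2(\mathbf X\times\dot{\mathbf X})_z$ to leading order. For $\ell=0$ we have $(\mathbf X\times\mathbf\Pi)_z=N=P_1(1-n^2)$. Dividing by the inertial mass $P_2(1+\mathcal A)$, we find
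\begin{equation}
\frac{L_b}{L_z}=\frac{1-n^2}{1+\mathcal A}.
\label{eq:Lb}
\end{equation}
Table~\ref{tab} lists some values.

\begin{table}
\caption{The spiral-out according to Eqs.~(\ref{eq:law}) and (\ref{eq:Lb}). A rigid core has inertial mass $2P_2$ at every radius.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccccc}
Elongation $\mathcal A$ & 1 & 1.5 & 2 & 3 & 5\\ \hline
$|\mathbf X|/R$ & 0 & 0.47 & 0.57 & 0.66 & 0.74\\
Inertial mass$/P_2$ & 2 & 2.5 & 3 & 4 & 6\\
$L_b/L_z$ & 0 & 0.16 & 0.18 & 0.17 & 0.13
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Comparison with published computations}

Reference~\cite{dambroise} uses $\Omega=0.1$ and $\mu_d=4.25$. At threshold this gives $a/R\approx0.16$, and the neglected vortex energy $\pi\rho\ln(R/a)$ is about a fifth of the wall energy. Errors of this size should be expected.

We first need $s$. Let $d=g_{12}-1$ and write $u+iv=\sqrt{1+\eta}\,e^{i\beta}$ in Eq.~(\ref{eq:s}). For small $d$, the wall has $|\beta'|=\sqrt{2d}\sin\beta\cos\beta$ and $\eta=-3d\sin^2\beta\cos^2\beta$. The density dip lowers the energy by $\frac12\int\eta^2dx$, so $s\simeq\sqrt{d/2}\,(1-3d/8)$. At $g_{12}=3$, the exact wall $u+v=1$, $u-v=\tanh x$~\cite{malomed} gives $s=2/3$. The interpolation
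\begin{equation}
s\approx\sqrt{\frac d2}\;\frac{1+d/4}{1+5d/8}
\end{equation}
matches both results.

For $g_{12}=1.4$, $1.6$ and $1.75$, Eq.~(\ref{eq:b}) then gives $M^*=0.061$, $0.055$ and $0.052$. The values reported in Ref.~\cite{dambroise} are $0.057$, $0.051$ and $0.048$. The agreement is within $9\%$, with no fit to the data.

For the displacement $|\mathbf X|=2.5$ used there, $r_0=0.086$. Equations~(\ref{eq:series}) and (\ref{eq:besc}) give $b_{\rm esc}^2\approx1.24$, so escape is predicted for $M\gtrsim0.87M^*$. The capillary pressure makes the chemical potential $\mu_b$ of the core satisfy $\mu_b-\mu_d=\sigma/(\rho a)\propto M^{-1/2}$. Starting from the reported bifurcation point $\mu_b\approx4.383$ for $g_{12}=1.6$, we expect escape up to $\mu_b\approx4.39$. The reported limit is about $4.4$.

These comparisons support the reduction, but they are not sensitive to the deformation. Equation~(\ref{eq:law}) agrees with the observed progressive stretching only in a qualitative sense and remains to be tested.

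The orientation of the core also needs a test. We predict a long axis transverse to the instantaneous velocity. For $b\approx1$, Eq.~(\ref{eq:release}) puts this axis near the radial direction at first, and about $33^\circ$ from the azimuthal direction when $\mathcal A=5$. Reference~\cite{dambroise} describes even the early, weak elongation as following the spiral. The leading-order theory does not reproduce that description.

\section{Summary and outlook}
\label{sec:sum}

We have replaced the fitted, rigid-core description of a trapped massive vortex by the Hamiltonian $H=n\,\mathcal E(p^2/n)$, with a single explicit parameter in the Magnus force. The rigid model is its limit at small speed. Deformation enters at the same asymptotic order as the other nonlinear terms. It changes the normal form of the bifurcation, the stability of circular orbits and the escape threshold by finite factors. It also gives a parameter-free law for the elongation of the escaping core.

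The model stops before the two sides of the core touch. It therefore does not describe the nucleation of vortices, the breakup of the patch, or the later sharing of angular momentum seen in Ref.~\cite{dambroise}. A theory of that stage must resolve the thickness of the wall, and it could take the shape~(\ref{eq:trial}) at $r\approx0.74$ as its initial state. The corrections in $a/R$ and a rigorous justification of the adiabatic reduction also remain open.

\end{document}
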